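\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\Large On the lower and upper densities of minimal asymptotic bases of order $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} For $h\geq7$, we determine all pairs formed by the lower
asymptotic density $\alpha$ and the upper Banach density $\beta$ of a minimal
asymptotic basis of order $h$. A pair $(\alpha,\beta)\in[0,1]^2$ occurs if and
only if $(h+1-m)\alpha\leq\min(\beta,1/m)$ and $m\beta\leq2$ for some
$m\in\{1,\ldots,h\}$. When $\beta$ is the upper asymptotic density, the same
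condition is sufficient, and it is necessary up to a factor $1+O(h^{-1/3})$ in
$\alpha$, uniformly in $\beta$. In particular, the largest possible lower
density falls from $1/h$ to $O(1/h^2)$ as the upper density increases from
$2/h$ to $3/h$.

\section{Introduction}

Write $\Nzero=\{0,1,2,\ldots\}$. If $A\subseteq\Nzero$, then $A(x)$ is the
number of elements of $A$ in $[1,x]$, and $hA$ is the set of sums of $h$
elements of $A$, with repetitions allowed. The set $A$ is an \emph{asymptotic
basis of order $h$} when $\Nzero\setminus hA$ is finite. It is \emph{minimal}
when the deletion of any one element destroys this property. The lower and upper
asymptotic densities and the upper Banach density of $A$ are
\[
 d_L(A)=\liminf_{x\to\infty}\frac{A(x)}x,\quad
 d_U(A)=\limsup_{x\to\infty}\frac{A(x)}x,\quad
 d^*(A)=\lim_{x\to\infty}\max_{u\in\Z}\frac{|A\cap(u,u+x]|}x .
\]
We use the same notation for subsets of $\Z$, and write $d(A)$ for the common
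value when $d_L(A)=d_U(A)$. In inclusions between sets of integers, an interval
stands for the integers it contains.

Nathanson and S\'ark\"ozy \cite{NS} showed in 1989 that a minimal asymptotic
basis of order $h$ has
\begin{equation}\label{NS}
 d_L(A)\leq1/h .
\end{equation}
A year earlier, Erd\H{o}s and Nathanson \cite{EN} had found examples with
$d(A)=1/h$ and with any prescribed density in $(0,1/(2h-2))$. They asked for
the remaining values, and Chen and Yang \cite{CY} recently obtained every
density in $(0,1/h)$. The estimate $A(x)=x/h+O(1)$ is possible for $h=2$, by
Ja\'nczak and Schoen \cite{JS}, and impossible for $h\geq3$, by Chen, Ding and
Zhang \cite{CDZ}.

Thus the possible values of $d(A)$ are known. But a minimal basis need not have
a density, and \eqref{NS} does not bound its upper density. For instance, the
construction in \cite{EN75} gives minimal bases of order $2$ with $d_U(A)=1$;
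see \cite{CC} for other constructions. The general question of how dense a
minimal basis can be is therefore the following.

\medskip\noindent
{\bf Problem.} Which pairs of a lower and an upper density belong to a minimal
asymptotic basis of order $h$?
\medskip

One might expect \eqref{NS} to be the only nontrivial restriction. We show that
this is far from true, and that the answer is governed by the function
\begin{equation}\label{Phi}
 \Phi_h(\beta)=\max\left\{\frac{\min(\beta,1/m)}{h+1-m}:
 m\in\{1,\ldots,h\},\ m\beta\leq2\right\}\qquad(0\leq\beta\leq1).
\end{equation}

\begin{theorem}\label{thm1}
Let $h\geq2$, $0\leq\beta\leq1$ and $0\leq\alpha\leq\Phi_h(\beta)$. Then some
minimal asymptotic basis $A$ of order $h$ satisfies $d_L(A)=\alpha$ and
$d_U(A)=d^*(A)=\beta$.
\end{theorem}

The case $\alpha=\beta$ contains the density theorems of \cite{EN} and
\cite{CY}. Our main results are two converses.

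\begin{theorem}\label{thm2}
Let $h\geq7$ and $\alpha,\beta\in[0,1]$. A minimal asymptotic basis $A$ of
order $h$ with $d_L(A)=\alpha$ and $d^*(A)=\beta$ exists if and only if
$\alpha\leq\Phi_h(\beta)$.
\end{theorem}

Let $\alpha_h(\beta)$ be the supremum of $d_L(A)$ over the minimal asymptotic
bases $A$ of order $h$ with $d_U(A)=\beta$.

\begin{theorem}\label{thm3}
There are absolute constants $C_0,c_0,h_0>0$ such that
\[
 \Phi_h(\beta)\leq\alpha_h(\beta)\leq\bigl(1+C_0h^{-1/3}\bigr)\Phi_h(\beta)
\]
for all $h\geq2$ and $0\leq\beta\leq1$. Moreover,
$\alpha_h(\beta)=\Phi_h(\beta)$ if $\beta\leq2/h$, and also if $h\geq h_0$ and
$\beta\leq(2+c_0)/h$.
\end{theorem}

For $\beta\leq2/h$ we have $\Phi_h(\beta)=\min(\beta,1/h)$. Immediately to the
right of $2/h$ the function drops to $1/(2h-2)$. For large $h$ it continues
down a staircase with values $1/(3h-6)$, $1/(4h-12),\ldots$, and
$\Phi_h(3/h)\sim9/(2h^2)$. It is asymptotic to $\beta/h$ when
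$\beta h\to\infty$, and it returns to $1/h$ only at $\beta=1$. Since the terms
with $1<m<h$ in \eqref{Phi} are at most $1/(2h-2)$, we obtain a gap theorem for
the bases that are extremal in \eqref{NS}.

\begin{corollary}
Let $h\geq7$. The upper Banach densities of the minimal asymptotic bases $A$ of
order $h$ with $d_L(A)=1/h$ form exactly the set $[1/h,2/h]\cup\{1\}$. For
large $h$, each such basis satisfies $d_U(A)\leq2/h$ or
$d_U(A)\geq1-C_0h^{-1/3}$.
\end{corollary}

Two points remain open. The criterion of Theorem~\ref{thm2} holds for every
$h\geq2$ when $\beta\leq2/h$, which covers $h=2$ completely, but we do not prove
its necessity for $3\leq h\leq6$ and $\beta>2/h$. Also, we do not find the
exact value of $\alpha_h(\beta)$ for all $\beta$. It can exceed
$\Phi_h(\beta)$, as Remark~\ref{rem} shows.

Theorem~\ref{thm1} follows from a general procedure that enlarges a nonbasis to
a minimal basis by a set of Banach density zero. For Theorem~\ref{thm2}, we
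apply Dyson's theorem to the level sets of the local density of $A$, and then
exclude every local obstruction by Kneser's theorem. For Theorem~\ref{thm3}, we
pass to the last scale at which $A$ is fairly dense and show that a single
character accounts for all obstructions at that scale.

\section{Proof of Theorem~\ref{thm1}}

\begin{lemma}\label{complete}
Let $h\geq2$, $1\leq m\leq h$ and
$P=\{u\in\Nzero:u\equiv0\text{ or }1\pmod m\}$. Suppose that $S\subseteq P$ has
the following properties.
\begin{enumerate}
\item $S$ contains $0$ and $1$ and meets every infinite arithmetic progression
contained in $P$.
\item For no finite $X\subseteq P$ is $S\cup X$ an asymptotic basis of order $h$.
\end{enumerate}
Then there is a minimal asymptotic basis $A\supseteq S$ of order $h$ with
$d^*(A\setminus S)=0$.
\end{lemma}

\begin{proof}
For each $\nu\geq1$, the set $(h-1)S$ meets every class $c$ modulo $2^\nu m$.
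Indeed, let $c\equiv r\pmod m$ with $0\leq r<m$. If $r=0$, then $S$ itself
meets the class. If $r\geq1$, add $r-1$ ones to an element of $S$ congruent to
$c-r+1$. Choose $N_1<N_2<\cdots$ such that $(h-1)S\cap[0,N_\nu]$ meets every
class modulo $2^\nu m$, and put
\[
 B=\bigcup_{\nu\geq0}\{u\in[0,N_{\nu+1}]:2^\nu m\mid u\}.
\]
The elements of $B$ above $N_\nu$ are multiples of $2^\nu m$, so $d^*(B)=0$.
The set $B+(h-1)S$ contains every $[N_\nu,N_{\nu+1}]$. It also contains
$[0,N_1]$, because $[0,m-1]\subseteq(h-1)S$. Hence
\begin{equation}\label{compl}
 B+(h-1)S=\Nzero .
\end{equation}

Call $w$ a \emph{$j$-witness for $a$ in $A'$} if $w\in jA'$ and
$w\notin j(A'\setminus\{a\})$. We construct sets $A_k$ with
$S\subseteq A_k\subseteq P$ and $A_k\setminus S$ finite, and multiples $L_k$ of
$m$ with $[L_0,L_k)\subseteq hA_k$. At stage $k$, each residue $r$ modulo $m$
carries a triple $(a,j,w)$ such that $1\leq j\leq h-1$, the number $w<L_k$ is a
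$j$-witness for $a$ in $A_k$, and
\begin{equation}\label{aim}
 w+i\equiv r\pmod m\quad\text{for some }0\leq i\leq h-j .
\end{equation}
Condition \eqref{aim} is automatic when $j=1$. We begin with $A_0=S$, $L_0=hm$
and all triples equal to $(0,1,0)$. Each residue also has its own list, in which
every nonnegative integer occurs infinitely often.

To pass to stage $k+1$, first adjoin $(L_k+B)\cap[L_k,4L_k]$. By property~2,
there is a least $n_*\geq L_0$ outside the $h$-fold sumset of the new set. By
\eqref{compl}, $n_*>4L_k$. Let $L_{k+1}$ be the least multiple of $m$ greater
than $n_*$.

As long as some $n\in[n_*,L_{k+1})$ lies outside $hA'$, where $A'$ is the
current set, do the following. Take the triple $(a,j,w)$ of the residue of $n$,
take $i$ as in \eqref{aim}, and put
\[
 i'=\max(i-1,0),\qquad w'=n-i',\qquad b=w'-w .
\]
Then $b\equiv i-i'\pmod m$ and $L_k<b<L_{k+1}$, so $b\in P$. Since
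$i'\leq h-j-1$ and $0,1\in A'$, we have $w'\notin(j+1)A'$. Adjoin $b$. Now
$n=b+w+i'$ is a sum of $h$ elements. The process stops after at least one and at
most $m$ such steps. Call the resulting set $A_{k+1}$.

Consider the last of these steps. Every representation of $w'$ by $j+1$ elements
of $A_{k+1}$ contains $b$. The other $j$ terms have sum $w<L_k$, so they belong
to $A_k$, and one of them is $a$. Thus $w'$ is a $(j+1)$-witness for $a$ in
$A_{k+1}$. If $j+1<h$, replace the triple used in this step by $(a,j+1,w')$,
which satisfies \eqref{aim} with $i'$. If $j+1=h$, replace it by $(a',1,a')$,
where $a'$ is the next entry in the list of this residue that belongs to
$A_{k+1}\cap[0,L_{k+1})$. Leave the other triples unchanged. They remain valid,
since nothing below $L_k$ has been adjoined.

Let $A=\bigcup_kA_k$. Then $[L_0,\infty)\subseteq hA$. Every witness recorded
above is still a witness in $A$, because $A$ and $A_k$ agree below $L_k$. The
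triple of some residue is replaced infinitely often. Every $a\in A$ is selected
infinitely often from the list of that residue, and so has infinitely many
$h$-witnesses in $A$. Hence $A$ is minimal. Finally, the part of $A\setminus S$
in $[L_k,L_{k+1})$ is contained in a translate of $B$ together with at most $m$
further points, and $L_{k+1}>4L_k$. Therefore $d^*(A\setminus S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $m$ attain the maximum in \eqref{Phi}, put $J=h+1-m$, and let $P$ be as in
Lemma~\ref{complete}. Then $J\alpha\leq\min(\beta,1/m)$ and
$\beta\leq\min(1,2/m)=d(P)$. So there are sets $D_1\subseteq P$ and
$D_0\subseteq\{0,m,2m,\ldots\}$ with $D_1(x)=\beta x+O(1)$ and
$D_0(x)=J\alpha x+O(1)$.

Enumerate the infinite arithmetic progressions contained in $P$, and put
$n_0=1$. For $k\geq1$, choose $q_k>n_{k-1}$ in the $k$th progression. Put
$x_k=q_k^2$ and $y_k=x_k^2$, and let $n_k$ be the least integer greater than
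$Jy_k+hx_k$ with $n_k\equiv-1\pmod m$. Define
\[
 S=\{0,1\}\cup\bigcup_{k\geq1}
 \Bigl(\{q_k\}\cup\bigl(D_1\cap(n_{k-1},x_k]\bigr)
 \cup\bigl(D_0\cap(x_k,y_k]\bigr)\Bigr).
\]
On the three intervals $(n_{k-1},x_k]$, $(x_k,y_k]$ and $(y_k,n_k]$, whose
lengths tend to infinity, $S(x)$ is linear up to a bounded error. The slopes are
$\beta$, $J\alpha$ and $0$. The ratio $S(x)/x$ tends to $\beta$, $J\alpha$ and
$\alpha$ along $x_k$, $y_k$ and $n_k$, respectively. Hence $d_L(S)=\alpha$ and
$d_U(S)=d^*(S)=\beta$.

Let $X\subseteq P\cap[0,x_k]$, and suppose that $n_k\in h(S\cup X)$. Since
$n_k\equiv-1\pmod m$, at least $m-1$ summands are not multiples of $m$, and these
are at most $x_k$. All summands are at most $y_k$. This gives
$n_k\leq(m-1)x_k+Jy_k$, which is false. So Lemma~\ref{complete} applies, and the
minimal basis it provides has the same three densities as $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

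When a modulus $q$ is understood, $\overline X$ denotes the image of
$X\subseteq\Z$ in $\Z/q\Z$.

\begin{lemma}(See \cite{Kn}, \cite[Chapter I]{HR} and \cite[Chapter 5]{TV})\label{kneser}
\begin{enumerate}
\item If $X_1,\ldots,X_l$ are nonempty subsets of a finite abelian group and $H$
is the stabilizer of their sum, then
$|X_1+\cdots+X_l|\geq\sum_i|X_i+H|-(l-1)|H|$.
\item If $C,Y\subseteq\Nzero$ are nonempty and $d_L(C+Y)<d_L(C)+d_L(Y)$, then
there is a modulus $q\geq1$ such that $C+Y$ contains all large integers in the
classes $\overline C+\overline Y$, and
$|\overline C+\overline Y|\geq|\overline C|+|\overline Y|-1$.
\end{enumerate}
\end{lemma}

\begin{lemma}(See \cite{Dy} and \cite[Chapter I]{HR})\label{dyson}
If $E_1,\ldots,E_h\subseteq\Nzero$ all contain $0$ and $\sum_iE_i(x)\geq x$ for
$x=1,\ldots,N$, then $N\in E_1+\cdots+E_h$.
\end{lemma}

We need a version with no hypothesis on small $x$.

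\begin{lemma}\label{robust}
Let $0<\eta<1$, $K=1+h/\eta$ and $\varepsilon=1/(2hK)$. Let $n\geq1$, and let
$E_1,\ldots,E_h\subseteq\Nzero$ all contain $0$. If
$\sum_iE_i(x)\geq(1+2\eta)x$ for all integers $x\in[\varepsilon n,n]$, then
$E_1+\cdots+E_h$ meets $[n,n+h]$.
\end{lemma}

\begin{proof}
Let $v$ be the largest integer in $[0,n]$ with $\sum_iE_i(v)\leq(1+\eta)v$. Then
$v<\varepsilon n$, and by Lemma~\ref{dyson} we may assume that $v\geq1$. For
integers $1\leq u\leq n-v$ we have
\begin{equation}\label{sun}
 \sum_i|E_i\cap(v,v+u]|>(1+\eta)u .
\end{equation}
Let $I$ be the set of $i$ such that $E_i$ meets $(v,Kv]$. Taking $u=1$ shows
that $I\neq\emptyset$. For $i\in I$, let $o_i+1$ be the least element of $E_i$
above $v$. For $i\notin I$, put $o_i=0$. Define
$E_i'=\{0\}\cup\{e-o_i:e\in E_i,\ e>o_i\}$.

For $i\in I$, the $i$th term of \eqref{sun} is at most $E_i'(u)$. For
$i\notin I$, it vanishes when $u\leq hv/\eta$, and it is always at most
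$E_i'(u)+v$. It follows that $\sum_iE_i'(u)\geq u$ for $1\leq u\leq n-v$. The
number $N=n-\sum_io_i$ lies in $[n/2,n-v]$, so $N=\sum_ie_i'$ with
$e_i'\in E_i'$ by Lemma~\ref{dyson}. For each $i$, one of $e_i'+o_i$ and
$e_i'+o_i+1$ belongs to $E_i$. The lemma follows.
\end{proof}

The next lemma is the only place where $h\geq7$ is needed. For
$2/h<\beta\leq1$, put $b=1/\beta$ and $F=1/\Phi_h(\beta)$. Then $1\leq b<h/2$
and
\begin{equation}\label{F}
 F=\min_{1\leq m\leq2b}(h+1-m)\max(m,b),\qquad
 F\beta\leq h+1-\lfloor b\rfloor\leq h .
\end{equation}

\begin{lemma}\label{arith}
Let $h\geq7$, $2/h<\beta\leq1$ and $q\geq2$. Put $k=\max(2,\lceil\beta q\rceil)$.
For $0\leq i\leq h-1$, let $c_i=\lfloor qi/F\rfloor$ if $i<F\beta$, and
$c_i=k-1$ otherwise. Then $c_i\leq k-1$ for all $i$, and
\[
 \sum_{i=0}^{h-1}c_i\geq q-1,\qquad \sum_{i=0}^{h-1}\min(i/F,\beta)\geq1 .
\]
\end{lemma}

\begin{proof}
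The bound $c_i\leq k-1$ is clear. The last inequality follows from the preceding
one on dividing by $q$ and letting $q\to\infty$. So it suffices to bound
$\Sigma=\sum_ic_i$. Put $\lambda=F/b$. We first show that
\begin{equation}\label{two}
 \lambda\leq\tfrac43(h-b),\qquad \lambda\leq2h-3b .
\end{equation}
Let $f=\lfloor b\rfloor$, $D=h+1-f$ and $b_0=(f+1)(1-1/D)$. The choices $m=f$ and
$m=f+1$ in \eqref{F} give $F\leq D\min(b,b_0)$. We have $D+4(f+1)/D\geq8$. For
$f\geq3$ this is the inequality of the means, for $f=2$ it follows from
$D\geq6$, and for $f=1$ it follows from $D\geq7$. As $h-b_0=D-2+(f+1)/D$, this
says that $D\leq\frac43(h-b_0)$. If $b\leq b_0$, then
$\lambda\leq D\leq\frac43(h-b)$. If $b_0<b<h/2$, then
$F\leq\frac43b_0(h-b_0)\leq\frac43b(h-b)$. This proves the first inequality.

The first inequality implies the second when $b\leq2h/5$. For $b>2h/5$, let
$M=\lfloor2b\rfloor$, so that $F\leq M(h+1-M)$. Since $u(2h-3u)$ decreases for
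$u\geq h/3$,
\[
 b(2h-3b)-F\geq\frac{(M+1)(4h-3M-3)}4-M(h+1-M)=h-7+\frac{(M-5)^2}4\geq0 .
\]
Thus \eqref{two} holds.

If $q\leq b$, then $\Sigma\geq h-\lceil F/b\rceil\geq q-1$, by \eqref{F} with
$m=q$. Let $q>b$, so that $k=\lceil q/b\rceil$. For $1\leq l\leq k-1$ we have
$c_i\geq l$ whenever $i\geq lF/q$. Hence
\[
 \Sigma\geq\sum_{l=1}^{k-1}\bigl(h-\lceil lF/q\rceil\bigr).
\]
If $q\leq2b$, then $k=2$ and $F\leq q(h+1-q)$, so again $\Sigma\geq q-1$. If
$q>2b$, then $k\geq3$ and $\Sigma-(q-2)>\psi(q)$, where
\[
 \psi(u)=(k-1)(h-1)-\frac{k(k-1)F}{2u}-u+2 .
\]
Put $\Delta=h-1-b-\lambda/2$. By \eqref{two}, $\Delta\geq(h-b)/3-1>0$, and
\begin{align*}
 \psi(kb)&=(k-1)\Delta-b+2\geq2h-3b-\lambda\geq0,\\
 \psi((k-1)b)&=(k-1)\Delta-\lambda/2+2\geq2(h-b)-3\lambda/2\geq0 .
\end{align*}
The function $\psi$ is concave for $u>0$, so $\psi(q)\geq0$. Therefore the
integer $\Sigma$ exceeds $q-2$.
\end{proof}

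Let $T$ be an invertible ergodic measure preserving map of a probability space
$(\Omega,\mu)$. For $X\subseteq\Z$ and measurable $V\subseteq\Omega$, put
$XV=\bigcup_{x\in X}T^xV$. Call $V$ \emph{periodic} if $T^qV=V$ up to a null set
for some $q\geq1$. The next lemma is a dynamical form of Kneser's theorem. For
much more general results of this kind, see Bj\"orklund and Fish \cite{BF}; for
the analogues for Banach density, see Jin \cite{Jin} and Griesmer \cite{Gr}. We
include a short proof.

\begin{lemma}\label{erg}
If $\mu(V)>0$ and $X\neq\emptyset$, then $XV$ is periodic or
$\mu(XV)\geq\mu(V)+d^*(X)$.
\end{lemma}

\begin{proof}
Put $\xi=d^*(X)$ and suppose that $\mu(XV)<\mu(V)+\xi$, so that $\xi>0$. By the
ergodic form of Furstenberg's correspondence principle and Birkhoff's theorem,
there is $Y\subseteq\Nzero$ with $d(Y)=\xi$ such that each $Y_N=Y\cap[0,N]$ has a
translate $Y_N+t_N\subseteq X$. Choose $\omega\in\Omega$ such that
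$W_\omega=\{u\geq0:T^u\omega\in W\}$ has density $\mu(W)$ for every $W$ in the
countable algebra generated by the translates of $V$, $XV$ and $YV$. Put
$C=V_\omega$ and $Z=(XV)_\omega$. For finite $X'$ we have $d(C+X')=\mu(X'V)$.
Since $C+Y\subseteq(YV)_\omega$,
\[
 d_L(C+Y)\leq\mu(YV)=\lim_{N\to\infty}d(C+Y_N)\leq\mu(XV)<d(C)+d(Y).
\]
Take $q$ from Lemma~\ref{kneser}(2) and put $R=\overline C+\overline Y$. Then
$d(C+Y_N)\to|R|/q$ and $|R|\geq|\overline C|+q\xi-1$. Infinitely many $t_N$ lie
in one class $t$ modulo $q$. So $Z$ contains the nonnegative integers in the
classes $R+t$, apart from a set of density zero.

Suppose that $c+x\notin R+t$ for some $c\in\overline C$ and $x\in X$. The part of
$C$ in the class $c$ has lower density at least $\mu(V)-(|\overline C|-1)/q$.
Its translate by $x$ lies in $Z$, up to a finite set. Hence
\[
 \mu(XV)\geq\frac{|R|}q+\mu(V)-\frac{|\overline C|-1}q\geq\mu(V)+\xi,
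\]
a contradiction. Thus $C+X$ lies in the classes $R+t$. Exhausting $X$ by finite
sets gives $d(Z)=\mu(XV)\leq|R|/q$. So $Z$ differs from a union of classes
modulo $q$ by a set of density zero, and $XV$ is periodic.
\end{proof}

From now on, $\Omega$ is the compact space of all subsets of $\Z$, with
$T\omega=\omega-1$ and $U=\{\omega:0\in\omega\}$. Call $\omega$ \emph{regular} if
the averages of the point masses at $T^u\omega$ over $1\leq u\leq N$ and over
$-N\leq u\leq-1$ converge weakly to the same ergodic measure $\mu_\omega$. In
that case put $g(\omega)=\mu_\omega(U)=d(\omega)=d(-\omega)$. By the ergodic
decomposition and Birkhoff's theorem, almost every point is regular for every
invariant probability measure.

\begin{lemma}\label{local}
Let $h\geq3$, and let $B_1,\ldots,B_h\subseteq\Z$ be nonempty sets whose sum is
not $\Z$. Suppose that $B_1$ and $B_h$ are regular, with $g_1=g(B_1)>0$ and
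$g_h=g(B_h)>0$. Then either
\begin{equation}\label{alt1}
 g_1+g_h+\sum_{1<i<h}d^*(B_i)\leq1,
\end{equation}
or there is a modulus $q\geq2$ such that
\begin{equation}\label{alt2}
 (\lceil qg_1\rceil-1)+(\lceil qg_h\rceil-1)
 +\sum_{1<i<h}\bigl(|\overline{B_i}|-1\bigr)\leq q-2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\mu_{B_1}$, $X=B_2+\cdots+B_{h-1}$ and $V=XU$. For finite
$X'\subseteq X$, the set $X'U$ is open and closed, so $\mu(X'U)=d(B_1+X')$. The
set $B_1+X'$ is disjoint from a translate of $-B_h$. Hence
$0<\mu(V)\leq1-g_h$.

If $V$ is not periodic, then none of the sets $(B_2+\cdots+B_i)U$ with $1<i<h$
is periodic. Repeated use of Lemma~\ref{erg} then gives \eqref{alt1}.

Suppose that $V$ is periodic with least period $q$. By ergodicity, $q\geq2$, and
$T$ permutes cyclically the atoms of the finite measure algebra generated by the
translates of $V$. The number of atoms divides $q$ and is a period of $V$, so it
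equals $q$. Label the atoms by $\Z/q\Z$ so that $T$ adds $1$. Let $R$ be the set
of atoms that meet $U$ in positive measure. Then $|R|\geq\lceil qg_1\rceil$. The
atoms in $V$ form the set $R+\overline{B_2}+\cdots+\overline{B_{h-1}}$. This set
has trivial stabilizer and at most $q-\lceil qg_h\rceil$ elements. Now
Lemma~\ref{kneser}(1) gives \eqref{alt2}.
\end{proof}

\begin{lemma}\label{banach}
Let $h\geq7$, and let $0\in A\subseteq\Nzero$ with $\gcd A=1$. If
$\beta=d^*(A)>2/h$ and $d_L(A)>\Phi_h(\beta)$, then $A$ is an asymptotic basis
of order $h$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ with $Fd_L(A)>1+3\eta$. Take $\varepsilon$ from
Lemma~\ref{robust}, and choose $\delta>0$ with $5F\delta<\eta\varepsilon$.
Suppose that $n\to\infty$ through integers outside $hA$. After passing to a
subsequence, the averages of the point masses at $A-p$, $1\leq p\leq n$,
converge weakly to an invariant measure $\mu$. This measure is supported on the
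orbit closure of $A$.

Put $g_\ell(\omega)=|\omega\cap[0,\ell)|/\ell$. This is a continuous function,
and $g_\ell\to g$ almost everywhere. So there are $\ell$ and a compact set
$\Omega_1$ of regular points in the orbit closure of $A$ such that
$\mu(\Omega_1)>1-\delta$ and $|g_\ell-g|<\delta$ on $\Omega_1$. Note that
$g\leq\beta$ on $\Omega_1$.

For fixed $r$, the points that agree on $[-r,r]$ with some point of $\Omega_1$
form an open and closed set containing $\Omega_1$. Hence there are
$r_n\to\infty$ such that, for large $n$, all but $2\delta n$ of the integers
$p\in[1,n]$ are \emph{good}, in the sense that $A-p$ agrees on $[-r_n,r_n]$ with
a point of $\Omega_1$. For $0\leq i\leq h-1$, define
\[
 E_i=\{0\}\cup\{p\leq(1-\delta)n:p\text{ is good and }
 g_\ell(A-p)\geq i/F+\delta\}.
\]
Let $n$ be large. A good $p$ satisfies $F(g_\ell(A-p)-\delta)<F\beta\leq h$. So
if also $p\leq(1-\delta)n$, then $p$ lies in at least $F(g_\ell(A-p)-\delta)$ of
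the sets $E_i$. Since $\sum_{p=1}^xg_\ell(A-p)\geq A(x)-\ell$, we obtain
\[
 \sum_iE_i(x)\geq F\bigl(A(x)-\ell-4\delta n-1\bigr)\geq(1+2\eta)x
 \qquad(\varepsilon n\leq x\leq n).
\]
By Lemma~\ref{robust}, $n+t=p_0+\cdots+p_{h-1}$ with $0\leq t\leq h$ and
$p_i\in E_i$. The set $I=\{i:p_i\neq0\}$ has at least two elements, because every
$p_i$ is less than $n$.

Pass to a subsequence on which $t$ and $I$ are constant and each $A-p_i$
converges to a set $B_i$. Then $-t\notin B_0+\cdots+B_{h-1}$. Indeed, if
$-t=\sum b_i$ with $b_i\in B_i$, then for large $n$ all the numbers $b_i+p_i$
belong to $A$, and their sum is $n$.

Let $q\geq2$, and use the notation of Lemma~\ref{arith}. For $i\in I$, we have
$B_i\in\Omega_1$ and $g_\ell(B_i)\geq i/F+\delta$. Thus $i/F<g(B_i)\leq\beta$,
and
\[
 d^*(B_i)\geq g(B_i)>\min(i/F,\beta),\qquad
 |\overline{B_i}|-1\geq\lceil qg(B_i)\rceil-1\geq c_i .
\]
For $i\notin I$, we have $B_i=A$. Thus $d^*(B_i)=\beta$. Also
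$|\overline{B_i}|-1\geq k-1\geq c_i$, because $A$ meets at least $\beta q$
classes and at least two classes modulo $q$.

Apply Lemma~\ref{local}, with two indices from $I$ in the first and last
positions. By Lemma~\ref{arith}, the left side of \eqref{alt1} exceeds $1$, and
the left side of \eqref{alt2} is at least $q-1$ for every $q\geq2$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{delete}
If $A$ is a minimal asymptotic basis of order $h$, then there is a set
$A'\subseteq\Nzero$ with $0\in A'$ and $\gcd A'=1$ that has the same three
densities as $A$ and is not an asymptotic basis of order $h$.
\end{lemma}

\begin{proof}
The set $A-\min A$ is again a minimal asymptotic basis of order $h$, and its
greatest common divisor is $1$. So it has a finite subset that contains $0$ and
has greatest common divisor $1$. Delete any element outside this subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
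The condition is sufficient by Theorem~\ref{thm1}. For $\beta\leq2/h$ it is
necessary by \eqref{NS}, since $\Phi_h(\beta)=\min(\beta,1/h)$. For $\beta>2/h$
it is necessary by Lemmas~\ref{banach} and~\ref{delete}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

A set of small upper asymptotic density can have upper Banach density $1$, and
then Theorem~\ref{thm2} says no more than \eqref{NS}. So a different argument is
needed. In this section all implied constants are absolute, characters take
values in $\R/\Z$, and $\|\cdot\|$ is the distance to the nearest integer.

\begin{lemma}\label{fill}
Let $B$ be a finite generating subset of an abelian group $\Gamma$, and let
$v:\Gamma\to\R$ be a homomorphism. Suppose that $0,e\in B$, that $w=v(e)>0$, and
that $0\leq v\leq w$ on $B$. Let $t\geq4|\Gamma/\langle e\rangle|/|B|$ be an
integer. Then $(2t+1)B$ contains every $x\in\Gamma$ with
$tw\leq v(x)\leq(t+1)w$.
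\end{lemma}

\begin{proof}
The image $B'$ of $B$ in $G=\Gamma/\langle e\rangle$ has at least $|B|/2$
elements. Suppose that $tB'\neq G$, and let $H$ be its stabilizer. Then $B'$
meets at least two cosets of $H$, so Lemma~\ref{kneser}(1) gives
$|tB'|>t|B'|/2\geq|G|$. This is absurd. Hence $x=\sigma+le$ with $\sigma\in tB$
and $l\in\Z$. Applying $v$ shows that $0\leq l\leq t+1$.
\end{proof}

The next lemma is close to the John-type theorems for iterated sumsets of Tao
and Vu \cite{TVJ}. Its proof combines Ruzsa's covering argument with a large
spectrum argument of the kind used by Green and Ruzsa \cite{GR}. We use two
standard inequalities \cite[Chapters 2 and 6]{TV}: if $|2X|\leq K|X|$, then
$|3X-X|\leq K^4|X|$, and $|W-X|\leq K|W+X|$ for every finite set $W$.

\begin{lemma}\label{flat}
There is an absolute integer $C_1\geq1$ with the following property. Let $B$ be
a subset of a finite abelian group $G$ with $0\in B$. Suppose that
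$|B|\geq|G|/s^3$ and $sB\neq G$ for some integer $s\geq1$. Then some nontrivial
character $\chi$ satisfies $\|\chi(b)\|\leq C_1/s$ for all $b\in B$.
\end{lemma}

\begin{proof}
By enlarging $C_1$, we may assume that $s$ is large. We first show that
\begin{equation}\label{doubling}
 |sB|\leq K\,|\lfloor s/8\rfloor B|
\end{equation}
for an absolute constant $K$. The product of the ratios $|2^{i+1}B|/|2^iB|$ over
$1\leq2^i\leq\sqrt s$ is at most $s^3$. So there is $1\leq r\leq\sqrt s$ such
that $X=rB$ satisfies $|2X|\leq64|X|$. Let $Y=\{y_1,\ldots,y_d\}\subseteq2X-X$ be
a maximal set for which the translates $y_i+X$ are disjoint. Then $d\leq64^4$
and $2X-X\subseteq Y+X-X$. By induction, $(l+1)X-X\subseteq lY+X-X$ for all
$l\geq1$. Thus $sB\subseteq lY+X-X$ for $l=\lceil s/r\rceil$.

Put $u=\lfloor s/(32dr)\rfloor$. The set $lY$ is covered by $O(1)$ translates of
$Q=\{\sum_il_iy_i:0\leq l_i<u\}$. Writing $y_i=v_i-x_i$ with $v_i\in2X$ and
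$x_i\in X$, we see that $Q+u\sum_ix_i\subseteq2udX$. Hence
\[
 |sB|\ll|(2ud+1)X-X|\leq64\,|(2ud+2)X|\leq64\,|\lfloor s/8\rfloor B|,
\]
which proves \eqref{doubling}.

Put $\kappa=(8K)^{-1/2}$. Fix an integer $N$ with $(1+\kappa)^N>K$, and let
$r'=\lfloor s/(8N)\rfloor$. By \eqref{doubling}, there is $k$ with
$\lfloor s/8\rfloor\leq k\leq s/4$ such that $Z=kB$ satisfies
$|Z+r'B|\leq(1+\kappa)|Z|$. Also $|2Z|\leq K|Z|$. Since $4Z\neq G$, we have
$|2Z|\leq|G|/2$. Write $\widehat Z(\chi)=\sum_{z\in Z}e^{2\pi i\chi(z)}$. By
Parseval's identity and the Cauchy--Schwarz inequality,
\[
 \sum_{\chi\neq0}|\widehat Z(\chi)|^4\geq\frac{|G||Z|^4}{|2Z|}-|Z|^4
 \geq\frac{|G||Z|^3}{2K},\qquad
 \sum_\chi|\widehat Z(\chi)|^2=|G||Z| .
\]
So $|\widehat Z(\chi)|\geq|Z|/\sqrt{2K}$ for some $\chi\neq0$. For $x\in r'B$,
the sets $Z$ and $Z+x$ differ in at most $2\kappa|Z|$ elements. Therefore
$|e^{2\pi i\chi(x)}-1|\leq2\kappa\sqrt{2K}=1$, that is, $\|\chi(x)\|\leq1/6$.
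Taking $x=b,2b,\ldots,r'b$ gives $\|\chi(b)\|\leq1/(6r')$ for every $b\in B$.
\end{proof}

\begin{lemma}\label{onechar}
Let $s>8C_1$ and $t=16C_1s+1$. Let $B$ be a generating subset of a finite
abelian group $G$ with $0\in B$, $|B|\geq|G|/s^2$ and $sB\neq G$. Then there are
a nontrivial character $\chi$, a real number $\xi$, and a function
$\varphi:B\to\R$ with $\varphi(0)=0$ and $\varphi\equiv\chi\pmod1$, such that
$w=\max\varphi-\min\varphi\leq2C_1/s$ and
\begin{equation}\label{arc}
 \{u\in G:\chi(u)\in[\xi,\xi+w]+\Z\}\subseteq tB .
\end{equation}
\end{lemma}

\begin{proof}
Among all nontrivial characters $\chi$ and all their lifts $\varphi$ on $B$ with
$\varphi(0)=0$, choose a pair with $w$ least. We have $w>0$ because $B$
generates $G$, and $w\leq2C_1/s<1/4$ by Lemma~\ref{flat}. Put
\[
 \Gamma=\{(u,v)\in G\times\R:v\equiv\chi(u)\ (\mathrm{mod}\ 1)\},\qquad
 \widetilde B=\{(b,\varphi(b)):b\in B\}.
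\]
The subgroup $\Gamma'$ generated by $\widetilde B$ projects onto $G$. It is
infinite, so it meets $\{0\}\times\Z$ in $\{0\}\times d\Z$ for some $d\geq1$. The
map $(u,v)\mapsto v/d\pmod 1$ on $\Gamma'$ induces a character of $G$ with lift
$\varphi/d$. This character is nontrivial, since $0<w/d<1$. By the choice of $w$
we get $d=1$, so $\Gamma'=\Gamma$.

Let $b_0,b_1\in\widetilde B$ have the least and the greatest second coordinate,
and put $e=b_1-b_0$. The elements of $\Gamma$ with $0\leq v<w$ form a set of
representatives for $\Gamma/\langle e\rangle$, and there are $w|G|$ of them. As
$4w|G|/|B|\leq8C_1s$, Lemma~\ref{fill} applies to $\widetilde B-b_0$ with the
parameter $8C_1s$. It shows that $t\widetilde B$ contains all elements of
$\Gamma$ whose second coordinate lies in a certain closed interval of length
$w$. Projecting to $G$ gives \eqref{arc}.
\end{proof}

\begin{lemma}\label{gaps}
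Let $\rho\geq2$ and $N\in\Nzero$, and let $0,z\in A\subseteq\Nzero$ with
$z\geq1$. Suppose that, for every real $u$ with $z\leq u\leq N$, we have
$A(u)\geq u/\rho^3$ and $A$ meets $[u/\rho,u]$. Then $kA$ meets $(N-z,N]$ for
some $k=O(\rho)$.
\end{lemma}

\begin{proof}
Put $E=\{\lceil a/z\rceil:a\in A\}$ and $N'=\lfloor N/z\rfloor$. Then
$0,1\in E$. For real $1\leq u\leq N'$, the hypothesis at $\lfloor u\rfloor z$
shows that $E(u)\geq u/(2\rho^3)$ and that $E$ meets $[u/(2\rho),u]$. It suffices
to prove that $N'\in kE$ with $k=O(\rho)$. Indeed, $kA$ then meets
$(N-(k+1)z,N]$, and we can add at most $k$ copies of $z$.

Let $s=\lceil(4C_1+2)\rho\rceil$. We may assume that $N'\geq s$. Let $y$ be the
largest element of $E$ with $y\leq N'/s$, so that $N'\leq2\rho sy$. We claim that
$s(E\cap[0,y])$ meets every class modulo $y$. If not, Lemma~\ref{flat} gives
$\theta\in[1/y,1/2]$ with $\|\theta e\|\leq C_1/s$ for all $e\in E\cap[0,y]$. But
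$E$ has an element $e$ in $[1/(4\rho\theta),1/(2\theta)]$, and for this element
$\|\theta e\|\geq1/(4\rho)>C_1/s$. This proves the claim. Adding copies of $y$,
we obtain $[sy,2sy]\subseteq3sE$.

Start with $M=N'-sy$. While $M>sy$, choose $e\in E\cap[M/(2\rho),M]$ and replace
$M$ by $M-le$, where $l=\lfloor M/e\rfloor\leq2\rho$. The new value is
nonnegative and less than $M/(l+1)$. So the product of the numbers $l+1$ over all
steps but the last is less than $2\rho$, and at most $4\rho$ elements are
subtracted in total. At the end, $M+sy\in[sy,2sy]$. Thus
$N'\in(3s+\lceil4\rho\rceil)E$.
\end{proof}

We can now prove the analogue of Lemma~\ref{banach} for upper asymptotic
density.

\begin{lemma}\label{asym}
Let $h$ be sufficiently large, and let $0\in A\subseteq\Nzero$ with $\gcd A=1$.
If $\beta=d_U(A)>2/h$ and $\alpha=d_L(A)>\Phi_h(\beta)$, then $A$ is an
asymptotic basis of order $h+O(h^{2/3})$.
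\end{lemma}

\begin{proof}
Let $b$ and $F$ be as in \eqref{F}, and fix $F'<F$ with $F'\alpha>1$. Put
\[
 s=\lceil h^{2/3}\rceil,\quad \delta=2C_1/s<1/4,\quad t=16C_1s+1,\quad
 R=\lceil(h+3)\delta\rceil,\quad D=t+R .
\]
Then $F\leq h^2\leq s^3$ and $s\leq D\ll s$. Let $Q$ be an integer that is large
in terms of $A$ and $h$, and let $n$ be large in terms of all of these
quantities. Let $y$ be the largest element of $A$ such that $y\leq n/D$ and
$A(y)\geq y/s^2$. Let $z$ be the next element of $A$. Since $\beta>1/s^2$, we
have $y\to\infty$ as $n\to\infty$. We shall prove that
\begin{equation}\label{interval}
 [Dy,Dy+z]\subseteq\bigl(h+O(s)\bigr)A .
\end{equation}

This suffices. Let $z\leq u\leq n$, and let $a$ be the largest element of $A$
with $a\leq u$. We have $A(u)\geq u/F\geq u/D^3$. If $a>n/D$, then $a>u/D$.
Otherwise the choice of $y$ gives $a>s^2A(a)=s^2A(u)\geq u/s\geq u/D$. So
Lemma~\ref{gaps} applies with $\rho=D$ and $N=n-Dy$. Together with
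\eqref{interval}, it gives $n\in(h+O(s))A$.

\emph{Step 1: points of prescribed local density.}
Put $j=\lceil F\beta\rceil\leq h$. For $0\leq i\leq j$, let $\Lambda_i$ be the
maximum of $A(u)-iu/F'$ over real $u\in[0,y]$, and let $y_i$ be the largest point
at which it is attained. Then $y_i\in A$, $y=y_0\geq y_1\geq\cdots$, and
\begin{equation}\label{dense}
 |A\cap(y_i-u,y_i]|\geq iu/F'\qquad(0\leq u\leq y_i).
\end{equation}
We have $\Lambda_i-\Lambda_{i+1}\leq y_i/F'$. As $n\to\infty$, we also have
$\Lambda_0=A(z-1)\geq(\alpha-o(1))z$, and $\Lambda_j=o(y)$ because
$j/F'>\beta$. Since $F'\alpha>1$, summation gives
\begin{equation}\label{reach}
 z\leq y_0+\cdots+y_{j-1}\leq hy .
\end{equation}

Let $B$ be the image of $A\cap[0,y]$ in $G=\Z/y\Z$. It generates $G$, and
$|B|=A(y)\geq y/s^2$. If $sB=G$, then each integer in $[Dy,Dy+z]$ is a sum of $s$
elements of $A\cap[0,y]$ and at most $D+h$ copies of $y$, so \eqref{interval}
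holds. Assume that $sB\neq G$. Take $\chi(u)=\theta u$, $\varphi$, $\xi$ and
$w\leq\delta$ from Lemma~\ref{onechar}, and regard $\varphi$ as a function on
$A\cap[0,y]$.

Let $l_0$ be the number of $i<j$ with $y_i>\delta y$. Put
\[
 A_i=A\cap[y_i-\delta y,y_i]\quad(0\leq i<l_0),\qquad A_*=A\cap[0,\delta y].
\]
Let $w_i$ and $w_*$ be the oscillations (maximum minus minimum) of $\varphi$ on
$A_i$ and on $A_*$.

\emph{Step 2: the total oscillation.} We claim that
\begin{equation}\label{spread}
 w_0+\cdots+w_{l-1}+(h+3-l)w_*\geq1-w\qquad(0\leq l\leq l_0).
\end{equation}
By Dirichlet's theorem, there is a reduced fraction $p/q$ with $1\leq q\leq Q$
and $|\theta-p/q|\leq1/(qQ)$.

Suppose first that $q\geq2$, and use the notation of Lemma~\ref{arith}. We have
$\varphi(a)-(\theta-p/q)a\equiv pa/q\pmod1$. So on a set of diameter at most
$L$ that meets $k'$ classes modulo $q$, the oscillation of $\varphi$ is at least
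$(k'-1)/q-L/(qQ)$. For $i<l_0$, the set $A_i\cap(y_i-q,y_i]$ has at least $c_i+1$
elements. For $i\geq1$ this follows from \eqref{dense} and $F'<F$, and for $i=0$
it is trivial. Hence $w_i\geq c_i/q-1/Q$.

Let $L_0$ be the least integer such that $A\cap[0,L_0]$ has greatest common
divisor $1$. This set meets at least two classes modulo $q$. Also, since
$d_U(A)=\beta$, some block of $q$ consecutive integers contains at least
$\lceil\beta q\rceil$ elements of $A$. For large $n$, both configurations occur
within $A_*$, for every $q\leq Q$. Hence $w_*\geq(k-1)/q-L_0/Q$. By
Lemma~\ref{arith}, the left side of \eqref{spread} is at least
\[
 \frac{q-1+3(k-1)}q-\frac{(h+3)L_0}Q\geq1+\beta-\frac{(h+3)L_0}Q\geq1 .
\]

Suppose next that $q=1$. Oscillations are unchanged if we shift $\theta$ by an
integer or change the signs of both $\theta$ and $\varphi$. So in proving
\eqref{spread} we may assume that $\theta=1/x$ with $Q\leq x\leq y$. Consider the
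integer $\nu(a)=a/x-\varphi(a)$. Elements with different values of $\nu$ differ
by at least $(1-w)x$. If $\nu(a)=\nu(a')$, then
$a-a'=x(\varphi(a)-\varphi(a'))$, so $|a-a'|\leq\delta y$.

For $i<l_0$, it follows that $\nu(y_i)\neq\nu(0)$, and so $y_i\geq(1-w)x$. All
elements of $A$ in $(y_i-(1-w)x,y_i]$ have the same value of $\nu$ and belong to
$A_i$. By \eqref{dense},
\[
 w_i\geq(1-w)i/F-1/Q .
\]
Let $a$ be the largest element of $A$ less than $(1-w)x$. Then $\nu(a)=0$ and
$a\in A_*$. As $Q\to\infty$ we have
$(\alpha-o(1))(1-w)x\leq A(a)\leq(\beta+o(1))a$. Since $\alpha>1/F$ and $Q$ is
large, $w_*\geq a/x\geq(1-w)/(F\beta)$. So the left side of \eqref{spread} is at
least
\[
 \frac{1-w}{F\beta}\left(h+3-l+\frac{l(l-1)}{2b}\right)-\frac hQ .
\]
Now $l-l(l-1)/(2b)\leq(2b+1)^2/(8b)\leq b+1/8$, while $F\beta\leq h+2-b$ by
\eqref{F}. Thus the bracket is at least $F\beta+7/8$, and \eqref{spread} follows
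for large $Q$.

\emph{Step 3: proof of \eqref{interval}.}
Let $N\in[Dy,Dy+z]$. Put $P_l=y_0+\cdots+y_{l-1}$, and take the largest
$l\in[0,l_0]$ with $P_l\leq N-Dy$. Then $N-Dy-P_l\leq Ry$. For $l<l_0$ this holds
because $y_l\leq y$, and for $l=l_0$ it follows from \eqref{reach}.

Consider the sums $\sigma$ of $h+3$ terms, one from each of
$A_0,\ldots,A_{l-1}$ and the others from $A_*$. Each of them satisfies
$|\sigma-P_l|\leq Ry$, so
\[
 ty\leq N-\sigma\leq(D+2R)y .
\]
Start with terms that minimize $\varphi$ in their sets, and replace them one at a
time by terms that maximize $\varphi$. The sum of the values of $\varphi$
increases by at most $w$ at each step. By \eqref{spread}, it increases by at
least $1-w$ in all. Hence the arcs $\chi(\sigma)+[\xi,\xi+w]$ cover $\R/\Z$, and
one of them contains $\chi(N)$. For that $\sigma$, \eqref{arc} gives
$\sigma'\in t(A\cap[0,y])$ with $N-\sigma\equiv\sigma'\pmod y$. Therefore
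$N=\sigma+\sigma'+l'y$ with $0\leq l'\leq D+2R$. This proves \eqref{interval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The lower bound is contained in Theorem~\ref{thm1}. Let $\alpha$, $\beta$ and
$\beta^*$ be the lower, upper and upper Banach densities of a minimal asymptotic
basis of order $h$. If $\beta\leq2/h$, then $\alpha\leq\Phi_h(\beta)$ by
\eqref{NS}. In all cases $\alpha\leq\beta\leq h\Phi_h(\beta)$, which settles the
upper bound for bounded $h$. So let $\beta>2/h$, let $c_0\leq1/40$ be a small
absolute constant, and let $h$ be large in terms of $c_0$. By
Lemma~\ref{delete}, there is a set $A$ with these densities, with $0\in A$ and
$\gcd A=1$, that is not an asymptotic basis of order $h$.

\emph{Case 1: $\beta>(2+c_0)/h$.} Every $m\leq2/\beta$ satisfies
$h-m\geq c_0h/3$. Put $h'=h-\lceil Ch^{2/3}\rceil$, where $C$ is the implied
constant in Lemma~\ref{asym}. Then $\beta>2/h'$, and that lemma gives
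$\alpha\leq\Phi_{h'}(\beta)$. Comparing the terms of \eqref{Phi} for $h'$ and $h$
gives $\alpha\leq(1+O(h^{-1/3}))\Phi_h(\beta)$.

\emph{Case 2: $2/h<\beta\leq(2+c_0)/h$.} Suppose that $\alpha>\Phi_h(\beta)$. For
$m=\lfloor2/\beta\rfloor$ we have $h+1-m\leq c_0h$, so
\begin{equation}\label{stair}
 \alpha>\Phi_h(\beta)\geq\frac{\beta}{2c_0h}.
\end{equation}
Put $\rho=2c_0h$. Then $\alpha>\rho^{-3}$ and $\beta/\alpha<\rho$. If $a$ is the
largest element of $A$ with $a\leq u$, then $A(a)=A(u)$, so $a\geq u/\rho$ for
large $u$. Fix a large $z\in A$. If $c_0$ is small enough, Lemma~\ref{gaps}
shows that $\lfloor h/2\rfloor A$ meets $(N-z,N]$ for every $N\geq0$.
Consequently $\lfloor h/2\rfloor A$ does not contain $z$ consecutive integers.

We deduce that $\beta^*\leq20/h$. Otherwise, for arbitrarily large $y$, some
subset of $A$ has a translate $B$ with $\min B=0$, $\max B=y$ and
$|B|-1\geq20y/h$. Then $d=\gcd B\leq h/20$. Put $t=\lceil h/5\rceil$. By
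Lemma~\ref{fill} with $\Gamma=d\Z$, the set $(2t+1)B$ contains all multiples of
$d$ in $[ty,(t+1)y]$. Since $0\in A$ and $\gcd A=1$, every class modulo $d$
contains a sum of $d-1$ elements of $A$, and these sums can be bounded
independently of $y$. As $2t+d\leq h/2$, the set $\lfloor h/2\rfloor A$ contains
arbitrarily long intervals, a contradiction.

By Theorem~\ref{thm2}, $\alpha\leq\min(\beta^*,1/m)/(h+1-m)$ for some
$m\leq2/\beta^*\leq2/\beta$. If $m\geq1/\beta$, this bound is at most
$\Phi_h(\beta)$. If $m<1/\beta<h/2$, it is at most
$40/h^2\leq20\beta/h\leq\beta/(2c_0h)$. Both possibilities contradict
\eqref{stair}. Hence $\alpha\leq\Phi_h(\beta)$ in this case.
\end{proof}

\begin{remark}\label{rem}
The factor $1+C_0h^{-1/3}$ in Theorem~\ref{thm3} cannot be replaced by
$1+o(1/h)$. In fact, for $h\geq4$ and $1/2<\beta<1$,
\[
 \alpha_h(\beta)\geq\frac{\beta}{h-2+2\beta}
 >\max\left(\frac\beta h,\frac1{2h-2}\right)=\Phi_h(\beta).
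\]
To see this, let $0<\alpha<\beta/(h-2+2\beta)$, and modify the proof of
Theorem~\ref{thm1} with $m=1$. Put $M_k=\lceil\beta x_k/\alpha\rceil$ and
$n_k=M_k^2-1$. Replace $D_0\cap(x_k,y_k]$ by the set of integers in
$[M_k,n_k-hx_k]$ whose least nonnegative residue modulo $M_k$ is at most
$\alpha M_k$. The new set $S$ has $d_L(S)=\alpha$, and $d_U(S)=\beta$ because
$2\alpha\leq\beta$. For large $k$, a representation of $n_k$ by $h$ elements of
$S\cup[0,x_k]$ would have at least two terms above $x_k$. The residues of its
terms would then add up to at most $(2\alpha+(h-2)\alpha/\beta)M_k<M_k-1$, which
is impossible. So Lemma~\ref{complete} applies.
\end{remark}

\end{document}
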